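\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algpseudocode,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Su}{\mathsf{S}\,}
\newcommand{\Ex}{\mathsf{E}\,}
\newcommand{\AS}{\mathsf{AS}\,}
\newcommand{\NZ}{\mathsf{NZ}\,}
\newcommand{\X}{\mathbf{X}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\U}{\mathbin{\mathbf{U}}}
\newcommand{\p}[1]{\mathit{#1}}
\newcommand{\FWMP}{\mathsf{FWMP}}
\newcommand{\acc}{\mathrm{acc}}
\newcommand{\Post}{\mathrm{Post}}
\newcommand{\cG}{\mathcal{G}}

\title{Nested Sure and Almost-sure Objectives in Stochastic Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
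Beyond worst-case synthesis asks for a controller that meets some objectives
surely and others almost surely. We study specifications in which these two
modes are freely negated, combined and nested over LTL objectives. They include
CTL$^*$, qualitative PCTL$^*$, and sure-almost-sure satisfaction of parity and
fixed window mean-payoff objectives.

We show that synthesis is \emph{undecidable} in finite turn-based stochastic
games of perfect information. This holds for one fixed formula of
\emph{qualitative PCTL}, a logic for which synthesis in Markov decision
processes (MDPs) has long been known to be decidable. It holds whether or not
the players may randomize. If the controller may randomize, it holds even for
games without probabilistic vertices.

In contrast, we show that the existence of a \emph{finite-memory} controller
that wins against all environments is decidable for the whole logic. The problem
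is 3EXPTIME-complete, as it is for CTL$^*$ alone. For MDPs, the same method gives
2EXPTIME-completeness with no restriction on memory. Finally, if a guarantee is
required limit-surely, then even finite-memory synthesis is undecidable.
\end{abstract}

\section{Introduction}

\paragraph{Beyond worst-case synthesis.}
A controller is often held to two standards at once: some requirements must hold
on every outcome, while others need only hold with probability~$1$. Asking one
strategy to meet both is the qualitative form of beyond worst-case
synthesis~\cite{BFRR17,BRR17}. Gaba and Guha~\cite{GG26} recently solved this
sure-almost-sure problem, and its limit-sure variant, for window mean-payoff
objectives~\cite{CDRR15} in MDPs. They close by asking about richer combinations
of winning conditions. So far such combinations have been solved one class at a
time. We ask whether a single algorithm can handle all the qualitative ones, in
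stochastic games, where the environment is partly random and partly adversarial.

\paragraph{Nested guarantees.}
The natural common language has two path quantifiers, $\Su\psi$ (``$\psi$ holds
surely'') and $\AS\psi$ (``$\psi$ holds almost surely''). It allows quantified
formulas to occur inside the temporal formula~$\psi$. Nesting expresses
guarantees that must be available during the play, such as ``at all times,
recovery has positive probability''. The fragment with only $\mathsf S$ is
CTL$^*$, and the fragment with only $\mathsf{AS}$ is qualitative PCTL$^*$.

\paragraph{Related work.}
The conjunction of a sure and an almost-sure parity objective was solved for
MDPs in~\cite{BRR17} and for stochastic games in~\cite{CP19,DG26}. Boolean
combinations without nesting were solved for MDPs in~\cite{BGR20}. In games,
Boolean combinations of qualitative reachability and safety objectives are
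studied in~\cite{GLM26}. Sure constraints are combined with quantitative ones
in~\cite{BKW24,Spr26,YT26}.

Stochastic games with PCTL objectives were studied by Br\'azdil, Bro\v{z}ek,
Forejt and Ku\v{c}era~\cite{BBFK06}. They proved undecidability already for MDPs,
using probability bounds other than $0$ and~$1$. For qualitative PCTL, synthesis
in MDPs is EXPTIME-complete, and it stays decidable for $\omega$-regular path
formulas~\cite{BFK08}. To our knowledge, the two-player case of the qualitative
logic has remained unresolved since these works. Without probabilities, the
two-player problem is control in reactive environments, which is
3EXPTIME-complete for CTL$^*$~\cite{KMTV00}.

Satisfiability for the logic with both quantifiers is decidable by means of
nonzero automata~\cite{BGK17,FG18}. Qualitative problems are known to become
undecidable when information is hidden, as in probabilistic
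automata~\cite{BGB12,GO10} and in alternating tree automata with qualitative
semantics~\cite{BFF21}. The last result is the closest to our lower bound. For
parity games with partial observation, restricting the controller to finite
memory restores decidability~\cite{CDNV14}.

\paragraph{Contributions.}
We prove the following, summarized in Table~\ref{tab:results}.
\begin{enumerate}
\item Synthesis in stochastic games is undecidable for a fixed formula of
  qualitative PCTL (Theorem~\ref{thm:undec}). Written with LTL path formulas, it
  nests quantifiers only two deep.
\item A limit-sure version of the problem is undecidable even for finite-memory
  controllers (Theorem~\ref{thm:limit}).
\item Synthesis of finite-memory controllers, against environments with
  arbitrary memory, is 3EXPTIME-complete for the full logic
  (Theorem~\ref{thm:fm}). In MDPs, synthesis of arbitrary controllers is
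  2EXPTIME-complete (Corollary~\ref{cor:mdp}).
\end{enumerate}

\begin{table}[t]
\centering\small
\caption{Previous results (top) and the results of this paper (bottom).}
\label{tab:results}
\begin{tabular}{llll}
\toprule
Specification & Model & Controller & Complexity\\
\midrule
sure and almost-sure $\FWMP$ & MDP & any & P for unary windows~\cite{GG26}\\
sure and almost-sure parity & game & any & coNP-complete~\cite{CP19}\\
qualitative PCTL & MDP & any & EXPTIME-complete~\cite{BFK08}\\
CTL$^*$ & game & any & 3EXPTIME-complete~\cite{KMTV00}\\
\midrule
qualitative PCTL, fixed formula & game & any & undecidable\\
nested, limit-sure guarantee & game & finite memory & undecidable\\
full logic & game & finite memory & 3EXPTIME-complete\\
full logic & MDP & any & 2EXPTIME-complete\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:logic} defines the
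logic. Section~\ref{sec:undec} proves the undecidability results, and
Section~\ref{sec:fm} gives the algorithm. Section~\ref{sec:disc} discusses the
techniques and their limits.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Stochastic games.}
A \emph{stochastic game} $\cG$ is a finite directed graph $(V,E)$ in which every
vertex $v$ has a non-empty set $E(v)$ of successors. It has an initial vertex,
and each vertex is labelled by a set of propositions. The set $V$ is partitioned
into the vertices $V_1$ of Player~1 (the controller), the vertices $V_2$ of
Player~2, and the probabilistic vertices $V_\Diamond$. Each $v\in V_\Diamond$
carries a rational distribution with support $E(v)$. An \emph{MDP} is a game
with $V_2=\emptyset$. A \emph{history} is a finite path from the initial vertex,
and a \emph{play} is an infinite one.

\paragraph{Strategies.}
A \emph{strategy} of Player~$i$ maps each history ending in some $v\in V_i$ to a
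distribution on $E(v)$. It is \emph{deterministic} if all these distributions
are Dirac. It has \emph{finite memory} if the distribution is determined by the
state that a deterministic finite automaton reaches on the history. Strategies
may be randomized unless stated otherwise.

\paragraph{Probabilistic trees.}
A \emph{probabilistic tree} is a finitely branching tree without leaves, in which
each node has a label and a distribution with full support on its children. A
\emph{branch from $x$} is an infinite downward path starting at the node~$x$.
The induced measure on these branches is $\Pr_x$. We omit $x$ when it is the
root, and we identify a node $z$ with the event that the branch visits~$z$. Thus
$\Pr(z)>0$ for every node. Strategies $\sigma$ and $\tau$ of the two players
define the probabilistic tree $T(\sigma,\tau)$ of the histories that have
positive probability.

We use two standard facts. Let $B$ be a Borel set of branches, $n\in\mathbb N$
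and $\delta>0$.
\begin{itemize}
\item \emph{Density} (from L\'evy's zero-one law). If $\Pr(B)>0$, then
  $\Pr(B\mid z)>1-\delta$ for some node $z$ of depth at least~$n$.
\item \emph{Outer regularity.} If $\Pr(B)<\delta$, then there is an antichain $Z$
  of nodes of depth at least $n$ such that every branch in $B$ visits $Z$, and
  $Z$ is visited with probability less than~$\delta$.
\end{itemize}

\paragraph{Parity games and tree automata.}
A sequence of priorities satisfies the \emph{parity condition} if the largest
priority occurring infinitely often is even. Finite parity games are determined
with memoryless strategies. Those of size $N$ with $d$ priorities can be solved
in time $N^{O(d)}$~\cite{GTW02}. We also use the following
results~\cite{KVW00,MS95,GTW02}.
\begin{description}
\item[(A1)] From a CTL$^*$ formula and a finite set $V$ of directions, one can
  compute in doubly exponential time a nondeterministic parity tree automaton,
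  with exponentially many priorities, that accepts exactly the labelled leafless
  subtrees of $V^*$ satisfying the formula.
\item[(A2)] Emptiness of an alternating parity tree automaton is decidable in
  exponential time. If the language is non-empty, then a regular tree in it (one
  generated by a finite automaton) can be computed within the same bound.
\end{description}

\section{Nested sure and almost-sure objectives}\label{sec:logic}

\paragraph{The logic.}
State formulas $\Phi$ and path formulas $\psi$ are given by
\[
\Phi ::= p \mid \neg\Phi \mid \Phi\wedge\Phi \mid \Su\psi \mid \AS\psi,
\qquad
\psi ::= \Phi \mid \neg\psi \mid \psi\wedge\psi \mid \X\psi \mid \psi\U\psi,
\]
where $p$ is a proposition. Path formulas are evaluated on branches as in LTL,
with the usual abbreviations $\F$ and~$\G$. A node $x$ satisfies $\Su\psi$ if
all branches from $x$ satisfy $\psi$, and it satisfies $\AS\psi$ if
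$\Pr_x(\psi)=1$. The duals are $\Ex\psi=\neg\Su\neg\psi$ (some branch) and
$\NZ\psi=\neg\AS\neg\psi$ (positive probability). A tree satisfies $\Phi$ if its
root does. The \emph{depth} of a formula is the nesting depth of its quantifiers.

CTL$^*$ is the fragment without $\mathsf{AS}$. \emph{Qualitative PCTL} is the
fragment in which the only quantifiers are $\mathsf{AS}$ and $\mathsf{NZ}$, and
each is applied to a single temporal operator whose arguments are state formulas.

\paragraph{Window mean payoff.}
Suppose that edges carry payoffs. A play satisfies $\FWMP(\ell,\alpha)$ if all
but finitely many of its positions start a segment of length between $1$ and
$\ell$ whose mean payoff is at least~$\alpha$. Using vertices as propositions,
this is the path formula
$\F\G\bigvee(u_0\wedge\X u_1\wedge\dots\wedge\X^j u_j)$, where the disjunction
ranges over all such segments $u_0\cdots u_j$. The sure-almost-sure problem
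of~\cite{GG26} for fixed windows has the specification
$\Su\FWMP(\ell,\alpha)\wedge\AS\FWMP(\ell,\beta)$, of depth one.

\paragraph{Decision and synthesis problems.}
A strategy $\sigma$ of Player~1 is \emph{winning} for $\Phi$ if $T(\sigma,\tau)$
satisfies $\Phi$ for every strategy $\tau$ of Player~2. Given $\cG$ and $\Phi$:
\begin{enumerate}
\item the \emph{synthesis problem} asks whether Player~1 has a winning strategy;
\item the \emph{finite-memory synthesis problem} asks whether she has a winning
  strategy with finite memory. The memory of Player~2 is not restricted.
\end{enumerate}
Each problem has variants in which one or both players must be deterministic.

\begin{example}\label{ex:hidden}
Let the initial vertex be probabilistic, with successors $u_1\in V_1$ and
$u_2\in V_2$. From $u_i$, Player~$i$ moves to a sink labelled $p_i$ or to an
unlabelled sink. Player~1 cannot win
$\NZ\F p_1\leftrightarrow\NZ\F p_2$. She sees the whole history, but at $u_1$ she
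does not see what Player~2 would have done at~$u_2$.
\end{example}

This effect is well known~\cite{KMTV00,BBFK06}. Repeating the gadget does not
hide information from an almost-sure objective, because the play enters a side
branch with probability~$1$. The next section shows how to hide infinitely many
choices while, with positive probability, disclosing none.

\section{Undecidability of synthesis}\label{sec:undec}

In our reduction, Player~1 spells an input word for a probabilistic automaton and
Player~2 runs the automaton in secret. He is asked for the current state only on
a very unlikely continuation of the play. The formula can inspect that
continuation, but Player~1 cannot.

\subsection{Coin automata}

Let $Q$ be a finite set, with an initial state $q_0$ and a set
$\p{Acc}\subseteq Q$ of accepting states. A \emph{letter} is a pair
$a=(a^0,a^1)$ of maps $Q\to Q$, and $\Sigma$ is the set of all letters. To read
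$a$ in state $q$, we toss a fair coin $c\in\{0,1\}$ and move to $a^c(q)$. For
$w\in\Sigma^*$, let $\acc(w)$ be the probability that reading $w$ from $q_0$ ends
in $\p{Acc}$. A finite set $W\subseteq\Sigma^+$ is \emph{positive} if
$\sup_{w\in W^*}\acc(w)=1$. It is \emph{negative} if $\acc(w)\le\frac12$ for all
$w\in W^*$.

The next lemma is the undecidability of the value-$1$ problem, due to Gimbert and
Oualhadj~\cite{GO10}. We give a proof because we need $Q$ to be fixed. It
combines their amplification gadget with a normalization in the style of
Turakainen~\cite{Tur69}.

\begin{lemma}\label{lem:coin}
There are fixed $Q$, $q_0$ and $\p{Acc}$ for which no algorithm distinguishes
positive sets $W$ from negative ones.
\end{lemma}

\begin{proof}
Given $3\times3$ integer matrices $N_1,\dots,N_n$, it is undecidable whether some
non-empty product $N_w$ has $N_w[1,3]=0$ (see~\cite{CHHN14}). Let $N'_k$ be block
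diagonal with blocks $N_k\otimes N_k$ and $(1)$. Let $u$ be the row vector
$(e_1\otimes e_1,1)$ and $v$ the column vector $(0,-e_3\otimes e_3,1)$. Put
\[
M_k=\begin{pmatrix}0&uN'_k\\0&N'_k\end{pmatrix},
\]
with rows and columns indexed by $0,\dots,10$, and let $f(w)$ be entry $0$ of
$M_wv$. Then $f$ is $0$ on the empty word, and $f(w)=1-N_w[1,3]^2$ otherwise. So
it is undecidable whether $f(w)>0$ for some~$w$.

\emph{A biased test.} Choose $b$ such that $2^b$ bounds the sum of absolute
values in each row of each $M_k$. A \emph{core} is a pair
$(i,s)\in\{0,\dots,10\}\times\{+1,-1\}$ or the absorbing value $\p{dead}$. It is
initially $(0,+1)$. On the symbol $k$, the core $(i,s)$ becomes
$(j,s\cdot\operatorname{sgn}M_k[i,j])$ with probability $|M_k[i,j]|/2^b$, and
$\p{dead}$ with the remaining probability. A \emph{test} outputs $sv_j$ if the
core is $(j,s)$ with $v_j\ne0$, and a fair random sign otherwise. After a word
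$w$, the probabilities of $(j,+1)$ and $(j,-1)$ differ by $M_w[0,j]/2^{b|w|}$.
Hence the test outputs $+1$ with probability
\[
x(w)=\tfrac12+f(w)/2^{b|w|+1}.
\]

\emph{Amplification.} Consider a probabilistic automaton over the symbols
$1,\dots,n$, ``?'' and ``!''. It stores a core, a sign $\xi$, and two flags
$\p{streak}$ (initially true) and $\p{hit}$ (initially false). It starts in an
extra rejecting state and draws $\xi$ uniformly when it reads its first symbol.
\begin{itemize}
\item A symbol $k$ updates the core.
\item The symbol ``?'' performs a test, sets $\p{streak}$ to false if the output
  differs from $\xi$, and reinitializes the core.
\item The symbol ``!'' sets $\p{hit}$ to $\p{hit}\vee\p{streak}$, sets
  $\p{streak}$ to true, and reinitializes the core.
\end{itemize}
A state is accepting if $\xi=+1$ and $\p{hit}$ is true, or $\xi=-1$ and $\p{hit}$
is false. For the $j$th group of tests that is ended by ``!'', let $r_j$ and
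$l_j$ be the probabilities that all outputs are $+1$ and that all are $-1$,
respectively. A non-empty word is accepted with probability
\[
\tfrac12\Bigl(1-\prod_j(1-r_j)\Bigr)+\tfrac12\prod_j(1-l_j).
\]
If $x(w)\le\frac12$ for all $w$, then $r_j\le l_j$ and this is at most $\frac12$.
If $x=x(w)>\frac12$ for some $w$, then on $((w\,?)^t\,!)^{2^t}$ it tends to $1$,
because $(2x)^t\to\infty$ and $(2-2x)^t\to0$.

\emph{Fair coins.} This automaton has a fixed set $Q_0$ of states, and its
probabilities are multiples of $2^{-h}$ for some~$h\ge1$. A transition can be
sampled by comparing a uniform $h$-bit number with the $|Q_0|$ cumulative sums of
the current row, scaled by $2^h$. Draw the bits one at a time, most significant
first, and remember only the source state and the status of each comparison.
After the last bit, move to the target state and reset the comparisons. Each of
these $h$ steps is a letter over the fixed set $Q=Q_0\times\{<,=,>\}^{Q_0}$. Let
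$W$ contain, for each symbol, the resulting word of length~$h$. Then $W$ is
positive if $f(w)>0$ for some $w$, and negative otherwise.
\end{proof}

\subsection{Almost-sure satisfaction}

Fix $Q$, $q_0$ and $\p{Acc}$ as in Lemma~\ref{lem:coin}. Add a new letter $\#$
with $\#^0(q)=\#^1(q)=q_0$ for all~$q$.

\paragraph{Description of the game.}
The game $\cG_W$ proceeds in rounds $j=1,2,\dots$ of three steps.
\begin{enumerate}
\item Player~1 chooses a letter $a_j$ and moves to a probabilistic vertex
  labelled by $\p{coin}$ and~$a_j$.
\item A fair coin $c_j$ is tossed, leading to a vertex of Player~2 labelled
  $b_{c_j}$.
\item Player~2 either starts the next round or \emph{stops}. To stop, he picks
  $(q,y)\in Q\times\{0,1\}$ and moves to a sink labelled by $\p{stop}$ and
  $\langle q,y\rangle$.
\end{enumerate}
The letters must spell a concatenation of words from $W\cup\{\#\}$. To enforce
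this, vertices store the unread part of the current word. Player~1 picks a new
word when that part is empty, and her move is forced otherwise. A \emph{block} is
the word in $W^*$ that is spelled before the first $\#$ or between two
consecutive ones. Let $\cG'_W$ be the same game with the coin vertices given to
Player~1. It has no probabilistic vertices.

\paragraph{Description of the specification.}
Define the state formulas
\[
L_{q,y}=\NZ\X\bigl(b_0\wedge\X(\neg b_0\U\langle q,y\rangle)\bigr),\qquad
L_q=L_{q,0}\vee L_{q,1},\qquad
\p{Bad}=\#\wedge\bigvee_{q\notin\p{Acc}}L_q .
\]
At a coin vertex, $L_{q,y}$ says that Player~2 may stop with $\langle q,y\rangle$
after some sequence of coins in $01^*$. We regard $q$ as the hidden state. The
bit $y$ is a mask: the automaton moves according to $c\oplus y$, where $c$ is the
public coin. Masking a public coin in this way is the idea of~\cite{BFF21}.

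Let $\p{One}$ say that exactly one of the formulas $L_{q,y}$ holds, and put
\begin{align*}
\p{Cons}={}&\X L_{q_0}\wedge\G(\p{coin}\to\p{One})\\
 &\wedge\bigwedge_{a,q,y,c}\G\Bigl((a\wedge L_{q,y})\to
   \X\bigl(b_c\to\X\X(\p{stop}\vee L_{a^{c\oplus y}(q)})\bigr)\Bigr),\\
\p{Fair}={}&\G\bigl(\p{coin}\to(\NZ\X b_0\wedge\NZ\X b_1)\bigr)
  \wedge\G\F(b_0\vee\p{stop})\wedge\G\F(\#\vee\p{stop}),\\
\Phi^*={}&\AS\p{Fair}\wedge
  \Bigl(\AS\bigl(\p{Cons}\wedge\G\F(\p{Bad}\vee\p{stop})\bigr)
  \to\AS\F\,\p{stop}\Bigr).
\end{align*}
The formula $\Phi^*$ has depth two and does not depend on~$W$. It is equivalent
to a formula of qualitative PCTL. Indeed, $\mathsf{AS}$ distributes over
conjunction, and the following hold on all probabilistic trees, where $\theta$ is
a state formula:
\begin{gather*}
\AS\G\psi\equiv\AS\G\,\AS\psi,\qquad
\AS\X\psi\equiv\AS\X\,\AS\psi,\qquad
\AS(\theta\to\psi)\equiv\theta\to\AS\psi,\\
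\NZ\X\psi\equiv\NZ\X\,\NZ\psi,\qquad
\NZ(\theta\wedge\psi)\equiv\theta\wedge\NZ\psi .
\end{gather*}
If the loops on the sinks have payoff $0$ and all other edges have payoff $-1$,
then the guarantee $\F\,\p{stop}$ coincides with $\FWMP(\ell,0)$ for every~$\ell$.

\paragraph{Proof of correctness.}
We treat positive and negative sets in turn.

\begin{lemma}\label{lem:yes}
If $W$ is positive, then Player~1 has a deterministic winning strategy for
$\Phi^*$ in $\cG_W$, and a winning strategy in $\cG'_W$.
\end{lemma}

\begin{proof}
Choose $w_i\in W^*$ with $\acc(w_i)\ge1-2^{-i}$. Let $\sigma$ spell
$w_1\#w_2\#\cdots$ whatever happens. In $\cG'_W$ it also tosses the coins fairly.
Fix any~$\tau$. Clearly $\AS\p{Fair}$ holds. Assume the premise of the
implication in $\Phi^*$. A violation of $\p{Cons}$ is witnessed by a finite
prefix, which has positive probability. So $\p{Cons}$ holds on every branch of
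$T(\sigma,\tau)$.

A coin node of this tree is determined by the string $x\in\{0,1\}^*$ of earlier
coins. It satisfies $L_{q,y}$ for exactly one pair $(q(x),y(x))$. Put $y(x)=0$
for the strings $x$ that do not occur in the tree. For $c\in\{0,1\}^\omega$ define
$d\in\{0,1\}^\omega$ by
\[
d_j=c_j\oplus y(c_1\cdots c_{j-1}).
\]
The map $c\mapsto d$ permutes the prefixes of each length, so it preserves the
uniform measure. By $\p{Cons}$, on a play that never stops, the states
$q(c_1\cdots c_{j-1})$ form the run of the automaton on $w_1\#w_2\#\cdots$ with
coins~$d$. Thus $\p{Bad}$ holds exactly at the ends of the blocks that this run
rejects. By the Borel--Cantelli lemma, the set $C$ of sequences $c$ for which
infinitely many blocks are rejected has uniform measure~$0$.

For each string $x$, the probability that the play never stops and its coins
begin with $x$ is at most $2^{-|x|}$. Hence the probability that it never stops
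and its coins lie in $C$ is~$0$. Since $\G\F(\p{Bad}\vee\p{stop})$ holds almost
surely, the play stops almost surely.
\end{proof}

\begin{lemma}\label{lem:no}
If $W$ is negative, then in both $\cG_W$ and $\cG'_W$, for every strategy $\sigma$
there is a deterministic strategy $\tau$ such that $T(\sigma,\tau)$ violates
$\Phi^*$.
\end{lemma}

\begin{proof}
Let $\tau_\infty$ be the strategy that never stops, and let $\nu$ be the measure
of $T(\sigma,\tau_\infty)$. If this tree violates $\AS\p{Fair}$, we are done. So
assume that both outcomes are possible at each of its coin nodes, and that
$\nu$-almost every play has infinitely many coins $0$ and infinitely many
letters~$\#$.

\emph{Choosing the masks.} For a play and a sequence $y\in\{0,1\}^\omega$, define
hidden states by
\[
s_1=q_0,\qquad s_{j+1}=a_j^{\,c_j\oplus y_j}(s_j).
\]
Fix a play with infinitely many $\#$, and draw $y$ uniformly. The bits
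$c_j\oplus y_j$ are independent and fair. So the blocks are rejected
independently, each with probability at least $\frac12$, and almost surely
infinitely many are rejected. By Fubini's theorem, there is one sequence $y$ for
which $\nu$-almost every play has infinitely many rejected blocks. Fix this~$y$.

\emph{Choosing when to stop.} For each $j\ge1$, choose $n_j>j$ such that
\[
\nu(c_{j+1}=\dots=c_{n_j}=1)\le2^{-j-2}.
\]
In round $n$, let $j\le n$ be the last round with $c_j=0$. If $j$ exists and
$n=n_j$, then $\tau$ stops with $\langle s_j,y_j\rangle$. Otherwise it continues.

Consider a coin node of round $j$ in $T(\sigma,\tau)$. Its history determines
$s_j$. With positive probability, $c_j=0$ and all later coins up to round $n_j$
are~$1$. On all such continuations, $\tau$ stops in round $n_j$, and not before,
with $\langle s_j,y_j\rangle$. Hence this node satisfies $L_{s_j,y_j}$ and no
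other $L_{q,y}$. It follows that $\p{Cons}$ holds on every branch, and that
$\p{Bad}$ marks exactly the ends of rejected blocks.

Until it stops, $\tau$ behaves as $\tau_\infty$. So almost every play that never
stops sees $\p{Bad}$ infinitely often, and the premise of the implication in
$\Phi^*$ holds. The conclusion fails, since the probability of stopping is at
most $\sum_{j\ge1}2^{-j-2}=\frac14$.
\end{proof}

Lemmas~\ref{lem:coin}, \ref{lem:yes} and~\ref{lem:no} give our first main result.

\begin{theorem}\label{thm:undec}
There is a fixed formula of qualitative PCTL for which the synthesis problem in
stochastic games is undecidable. This remains true if either player, or both,
must be deterministic. When Player~1 may randomize, it remains true for games
without probabilistic vertices.
\end{theorem}

\subsection{Limit-sure satisfaction}

The strategy of Lemma~\ref{lem:yes} uses unbounded memory. If the guarantee need
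only hold with probability arbitrarily close to $1$, then one block suffices. Let
\[
\Theta=\AS\Bigl(\p{Cons}\wedge
\bigl((\neg\#\U(\#\wedge\neg\p{Bad}))\to\F\,\p{stop}\bigr)\Bigr).
\]
Call $\sigma$ \emph{$\varepsilon$-winning} if
$\Pr(\F\,\p{stop})\ge1-\varepsilon$ in every tree $T(\sigma,\tau)$ that
satisfies~$\Theta$.

\begin{theorem}\label{thm:limit}
It is undecidable whether, in a given stochastic game, Player~1 has an
$\varepsilon$-winning strategy for every $\varepsilon>0$. This remains true if
these strategies must have finite memory.
\end{theorem}

\begin{proof}
We use $\cG_W$. If $W$ is positive, take $w\in W^*$ with
$\acc(w)\ge1-\varepsilon$ and spell $(w\#)^\omega$. This needs finite memory. If
$\Theta$ holds, then almost every play that never stops has its first block
rejected. As in Lemma~\ref{lem:yes}, such plays have probability at
most~$\varepsilon$.

If $W$ is negative, fix $\sigma$ and use the notation of Lemma~\ref{lem:no}. By
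Fubini's theorem, there is a sequence $y$ for which the first block is completed
and accepted with $\nu$-probability at most $\frac12$. Define $\tau$ as in that
lemma, but let it also stop in the round of the first $\#$ if the first block is
accepted. It then picks $\langle s_j,y_j\rangle$ for the last round $j$ with
$c_j=0$, or any sink if there is no such round. Each coin node of round $j$ still
satisfies $L_{s_j,y_j}$ only. So $\Theta$ holds, and the play stops with
probability at most $\frac14+\frac12$. No strategy is $\varepsilon$-winning for
$\varepsilon<\frac14$.
\end{proof}

\section{Finite-memory synthesis}\label{sec:fm}

A finite-memory strategy of Player~1 leaves Player~2 with a finite MDP, in which
he tries to satisfy $\neg\Phi$. We characterize when he succeeds in two steps.
First we reduce all probabilistic quantifiers to two fixed conditions. Then we
replace these conditions by a parity game that does not mention probabilities.
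A tree automaton can play this game on the strategy of Player~1.

\subsection{Removing the almost-sure quantifier}

Let $\p{cut}$ and $\p{claim}$ be new propositions. A probabilistic tree is
\emph{tame} if
\begin{description}
\item[(T1)] almost every branch contains only finitely many cut nodes, and
\item[(T2)] $\Pr_z(\G\neg\p{cut})>0$ for every claim node~$z$.
\end{description}

\begin{lemma}\label{lem:flat}
From a state formula $\Psi$ one can compute in polynomial time a CTL$^*$ formula
$\Psi^\flat$, with additional propositions, such that the following holds. A
probabilistic tree satisfies $\Psi$ if and only if its labelling can be extended
so that the tree is tame and satisfies $\Psi^\flat$.
\end{lemma}

\begin{proof}
Introduce a proposition $p_\theta$ for each subformula $\theta$ of the form
$\Su\psi$ or $\AS\psi$. For a formula $\varphi$, let $\varphi^\circ$ be the
result of replacing each outermost such subformula by its proposition. Let $C$
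be the set of all subformulas of the LTL formulas $\psi^\circ$ for which
$\AS\psi$ occurs in~$\Psi$. The \emph{type} of a branch is the set of formulas in
$C$ that it satisfies. It is determined by the label of the first node and the
type of the rest of the branch. Therefore:
\begin{itemize}
\item[$(*)$] replacing the suffix of a branch at a node $y$ by another branch
  from $y$ of the same type does not change the type of the whole branch.
\end{itemize}
Introduce further propositions $\p{start}$, $\p{test}$, and $r_\chi$ for
$\chi\in C$. The path formula
$\p{match}=\bigwedge_{\chi\in C}(\chi\leftrightarrow r_\chi)$ says that the type
of a branch is the one written at its first node. Let
$\Psi^\flat=\Psi^\circ\wedge\Su\G\,\Delta$, where $\Delta$ is the conjunction of
all formulas
\begin{align}
&p_{\mathsf S\psi}\leftrightarrow\Su\psi^\circ,\label{eq:a}\\
&p_{\mathsf{AS}\psi}\to\Su(\F\G\neg\p{cut}\to\psi^\circ),\label{eq:b}\\
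&\neg p_{\mathsf{AS}\psi}\to
  \Ex\bigl(\neg\psi^\circ\wedge\F(\p{start}\wedge\p{match})\bigr),\label{eq:c}\\
&\p{start}\to\Bigl(\Ex(\p{test}\U\p{claim})\wedge
  \Su\bigl((\p{test}\U(\p{claim}\wedge\G\neg\p{cut}))\to\p{match}\bigr)\Bigr).
  \label{eq:d}
\end{align}

$(\Leftarrow)$ Take a tame extension that satisfies $\Psi^\flat$. We show by
induction on $\theta$ that $p_\theta$ holds exactly where $\theta$ does. For
$\Su\psi$ this is~\eqref{eq:a}. If $p_{\mathsf{AS}\psi}$ holds at $x$, then
$\Pr_x(\psi^\circ)=1$ by \eqref{eq:b} and (T1). Suppose that it fails at~$x$. By
\eqref{eq:c}, some branch from $x$ violates $\psi^\circ$ and visits a start node
$y$ at which its suffix has the type $t$ written at~$y$. By \eqref{eq:d} and
(T2), the branches from $y$ of type $t$ have positive probability. By $(*)$, we
get $\Pr_x(\neg\psi^\circ)>0$.

$(\Rightarrow)$ Put each $p_\theta$ exactly where $\theta$ holds. Then
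$\Psi^\circ$ and \eqref{eq:a} hold. Let $N$ be the set of branches that have a
suffix starting at a node labelled by some $p_{\mathsf{AS}\psi}$ and violating
$\psi^\circ$. It is a countable union of null sets, so $\Pr(N)=0$. Enumerate as
$(x_k,\psi_k)_{k\ge1}$ the pairs for which $\AS\psi_k$ occurs in $\Psi$ and fails
at the node $x_k$. We may assume that this list is infinite, by adding the
conjunct $\neg\AS\p{false}$ to~$\Psi$. In stage $k$ we choose nodes $y_k$ and
$z_k$, a type $t_k$, and an antichain $Z_k$.

The branches from $x_k$ that violate $\psi_k^\circ$ have positive probability. So
there are a node $y_k$, deeper than $x_k$ and all earlier $z_j$, and a type
$t_k$, such that a set of these branches of positive probability visits $y_k$
with a suffix of type $t_k$. Let $B_k$ be the set of all branches from the root
that visit $y_k$ with a suffix of type $t_k$. Put
\[
\varepsilon_k=2^{-k-2}\min\bigl(\{1\}\cup\{\Pr(z_j):j<k\}\bigr).
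\]
Let $Y_n$ be the event of visiting $Z_1\cup\dots\cup Z_{k-1}$ at depth at
least~$n$. A branch visits each antichain at most once, so the events $Y_n$
decrease to the empty set. Choose $n$, at least the depth of $y_k$, with
$\Pr(B_k\setminus Y_n)>0$. By density, there is a node $z_k$ of depth at least
$n$ with
\begin{equation}\label{eq:dense}
\Pr(B_k\setminus Y_n\mid z_k)>1-\varepsilon_k .
\end{equation}
It lies in the subtree of $y_k$. By outer regularity, there is an antichain $Z_k$
of nodes deeper than $z_k$ such that
\begin{itemize}
\item $Z_k$ is visited by every branch in $N$, and by every branch through $z_k$
  that is not in $B_k$;
\item $Z_k$ is visited with probability less than $\varepsilon_k\Pr(z_k)$.
\end{itemize}
Label the nodes of all $Z_k$ by $\p{cut}$. Label $y_k$ by $\p{start}$ and write
$t_k$ there. Label $z_k$ by $\p{claim}$, and label the path from $y_k$ to $z_k$,
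without $z_k$, by $\p{test}$.

Condition (T1) follows from the Borel--Cantelli lemma. For (T2), condition on
$z_j$. By \eqref{eq:dense}, a cut from $Z_1\cup\dots\cup Z_{j-1}$ occurs at or
below $z_j$ with probability less than $\frac18$. For $k\ge j$, the set $Z_k$ is
visited with conditional probability at most $2^{-k-2}$. These bounds add up to
at most $\frac38$, so (T2) holds.

A branch in $N$ visits every $Z_k$, at depths tending to infinity. This gives
\eqref{eq:b}. The choice of $y_k$ and $t_k$ gives \eqref{eq:c}. The first
conjunct in \eqref{eq:d} is clear. For the second, note that the paths from $y_k$
to $z_k$ occupy disjoint intervals of depths, and that $z_k$ is not a test node.
So a branch from $y_k$ that satisfies
$\p{test}\U(\p{claim}\wedge\G\neg\p{cut})$ visits $z_k$ and has no cut from there
on. It avoids $Z_k$, and hence has type $t_k$.
\end{proof}

\subsection{The reset game}

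An \emph{arena} $H$ has a finite set of \emph{positions}. Each position $s$ has a
priority $\Omega(s)\in\{0,\dots,d\}$, may be marked as a cut or a claim (or
both), and has a finite, possibly empty, set of \emph{moves}. A move $m$ has a
non-empty set $\Post(m)$ of successor positions. It is either \emph{rigid}, in
which case it comes with a distribution with support $\Post(m)$, or \emph{free}.

A \emph{solution} from $s_0$ is a probabilistic tree in which each node carries a
position and a move of that position, such that:
\begin{itemize}
\item the root carries $s_0$;
\item a node with move $m$ has one child for each position in $\Post(m)$, with
  the prescribed probabilities if $m$ is rigid;
\item the tree is tame, and every branch satisfies the parity condition.
\end{itemize}

\paragraph{Description of the game.}
The game $\Gamma(H)$ is played by Prover and Refuter, without chance. Its states
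are pairs $(s,\mu)$, where the \emph{mode} $\mu$ is $\bot$, $\top$, or an even
priority. Mode $\top$ is a promise to avoid cuts along a path that Prover
indicates. A numeric mode is a promise to avoid cuts and higher priorities until
the next reset.

In a round from $(s,\mu)$, Prover chooses a mode $\mu'$, a move $m$ of $s$, and a
\emph{designated} successor $s^*\in\Post(m)$. He must respect these rules, and he
loses if he cannot:
\begin{itemize}
\item if $\mu$ is a number, then $\mu'=\mu$;
\item if $\mu=\top$ or $s$ is a claim, then $\mu'\ne\bot$;
\item if $\mu'\ne\bot$, then $s$ is not a cut;
\item if $\mu'$ is a number, then $\Omega(s)\le\mu'$.
\end{itemize}
The round is \emph{good} if $\mu'=\Omega(s)$. Refuter then does one of the
following.
\begin{itemize}
\item She \emph{follows}: the next state is $(s^*,\mu')$.
\item She \emph{deviates} to some $s'\in\Post(m)\setminus\{s^*\}$, which is
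  allowed only if $m$ is rigid. The next state is $(s',\mu')$ if $\mu'$ is a
  number, and $(s',\bot)$ otherwise.
\item She \emph{resets} to some $s'\in\Post(m)\setminus\{s^*\}$: the next state
  is $(s',\bot)$.
\end{itemize}
Prover wins a play with infinitely many resets if its positions satisfy the
parity condition. He wins a play with finitely many resets if it has infinitely
many deviations or infinitely many good rounds.

To turn $\Gamma(H)$ into a parity game, store the largest priority $k$ seen since
the last reset. Give a round the priority $k+4$ if it ends in a reset. Give any
other round the priority $2$ if it is good or ends in a deviation, and $1$ if
not.

\begin{lemma}\label{lem:complete}
If there is a solution from $s_0$, then Prover wins $\Gamma(H)$ from
$(s_0,\bot)$.
\end{lemma}

\begin{proof}
Fix a solution. The resets divide a play into \emph{phases}. In each phase Prover
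holds an \emph{anchor}, a node $x$ of the solution that carries the first
position of the phase. The first anchor is the root. This use of anchors follows
the jumping game of~\cite{BGK17}.

The \emph{class} of a node $y$ in the subtree of $x$ is the pair $(s,k)$, where
$s$ is the position of $y$, and $k$ is the largest priority on the path from $x$
to $y$ without~$y$ (and $k=-1$ if $y=x$). A class inherits the priority and the
marks of its position. An \emph{arc} is a triple $(c,m,c')$ such that some node
of class $c$ has move $m$ and a child of class~$c'$. There are finitely many arcs.
A \emph{component} is a non-empty, strongly connected set $K$ of arcs such that
\begin{itemize}
\item no class of $K$ is a cut, and the largest priority of a class of $K$ is
  even;
\item if $(c,m,c')\in K$ and $m$ is rigid, then $K$ contains every arc
  $(c,m,c'')$.
\end{itemize}

For almost every branch from a node in the subtree of $x$, the arcs taken
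infinitely often form a component. The first item follows from (T1) and the
parity condition. The second holds because rigid moves have fixed positive
probabilities. So every class has a path of arcs to a class of some component.
Call a class \emph{clean} if it has such a path containing no cut. The classes of
components are clean. By (T2), so is every claim class.

During a phase, Prover tracks the current position together with the largest
earlier priority of the phase. He \emph{uses} an arc $(c,m,c')$ by playing $m$
and designating the position of~$c'$. If he always uses arcs, the tracked pair is
always a class, whatever Refuter does. At a class $c$, while the mode is not a
number, he applies the first case that fits.
\begin{enumerate}
\item If $c$ belongs to a component, he fixes such a component $K$ and a class
  $c_K$ of largest priority $e$ in it. He switches to mode~$e$. For the rest of
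  the phase he uses the first arc of a shortest non-empty path in $K$ to $c_K$.
\item If $c$ is clean, he chooses mode $\top$ and uses the first arc of a
  shortest cut-free path to a component.
\item Otherwise he keeps mode $\bot$ and uses the first arc of a shortest path to
  a component.
\end{enumerate}
These choices are legal. In case~1, both following and deviating keep the play
in~$K$. In case~2, following leads to a clean class, so case~3 is never entered
in mode $\top$. Case~3 is also never entered at a claim.

After a reset, Prover takes as his new anchor a node whose class is the tracked
pair. It is a proper descendant of the old anchor, since $k\ge0$. The path
between the two anchors has the same largest priority as the phase just ended. If
there are infinitely many resets, then the anchors lie on one branch of the
solution. That branch satisfies the parity condition, and hence so does the play.

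If there are finitely many resets and finitely many deviations, then Refuter
eventually always follows. The play then reaches a clean class, then a component
$K$, and then visits $c_K$ infinitely often. Each such visit is a good round.
\end{proof}

\begin{lemma}\label{lem:sound}
If Prover wins $\Gamma(H)$ from $(s_0,\bot)$, then there is a solution from
$s_0$.
\end{lemma}

\begin{proof}
Fix a memoryless winning strategy in the parity game, and let $D$ be the number
of its states. Any $D$ consecutive rounds in which Refuter follows contain a good
round. Otherwise they contain a cycle that she can repeat forever to win.

Number the rounds $t=0,1,\dots$. Call round $t$ \emph{overdue} if none of the
rounds $\lceil t/2\rceil,\dots,t-1$ was good. We build a tree whose nodes of
depth $t$ are plays of $t$ rounds consistent with the strategy. Suppose that at
such a node Prover plays $m$ and designates $s^*$. For each $s'\in\Post(m)$ we
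add one child, in which Refuter
\begin{itemize}
\item follows, if $s'=s^*$;
\item deviates to $s'$, if $s'\neq s^*$, the move $m$ is rigid, and the round is
  not overdue;
\item resets to $s'$, in all other cases.
\end{itemize}
Rigid moves get their prescribed probabilities. For a free move, the successors
other than $s^*$, if any, share the probability $2^{-t-1}$ equally.

\emph{Parity.} Every branch is a play won by Prover. If it has infinitely many
resets, it satisfies the parity condition. Suppose that it has finitely many.
Then it has infinitely many good rounds: otherwise all late rounds are overdue,
so there are finitely many deviations, and Prover loses. Hence the mode is
eventually a fixed even number~$e$. From then on the branch has no cut and no
priority above $e$, and it sees $e$ infinitely often. So it satisfies the parity
condition and has finitely many cuts.

\emph{Condition (T1).} Since $H$ is finite, there is $p\in(0,1)$ such that
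Refuter follows with probability at least $p$ at every node. Split the rounds
$\lceil t/2\rceil,\dots,t-1$ into groups of~$D$. Conditioned on any node of depth
at most $\lceil t/2\rceil$, round $t$ is overdue with probability at most
\[
\beta_t=(1-p^D)^{\lfloor\lfloor t/2\rfloor/D\rfloor}.
\]
So round $t$ ends in a reset with probability at most $\beta_t+2^{-t-1}$. These
numbers are summable. Almost surely there are finitely many resets, and hence
finitely many cuts.

\emph{Condition (T2).} Let $z$ be a claim node, and let Refuter always follow
from~$z$. On this branch Prover never chooses mode $\bot$, so there is no cut.
The branch has infinitely many good rounds. Pick one, say round $t_0$, with
$\sum_{t>t_0}(\beta_t+2^{-t-1})<1$, and let $z'$ be the node reached after it.
Condition on $z'$, and let $t>t_0$. If $\lceil t/2\rceil\le t_0$, then round $t$
is not overdue. Otherwise the bound $\beta_t$ applies. So with positive
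probability there is no reset below~$z'$. In that case the mode remains a number
and no cut occurs. As $z'$ has positive probability from $z$, (T2) follows.
\end{proof}

\subsection{The algorithm}

\begin{algorithm}[t]
\caption{Finite-memory synthesis}\label{alg:fm}
\begin{algorithmic}[1]
\Require A stochastic game $\cG$ and a state formula $\Phi$
\Ensure A finite-memory winning strategy of Player~1, if one exists
\State compute the CTL$^*$ formula $(\neg\Phi)^\flat$ of Lemma~\ref{lem:flat}
\State compute a nondeterministic parity tree automaton $\mathcal A$ for it,
       by (A1)
\State build the alternating automaton $\mathcal B$ that plays the reset game
       for $\mathcal A$ on a support tree
\If{$\mathcal B$ accepts some regular tree, found by (A2)}
\State \Return the strategy that plays uniformly on the supports in that tree
\Else
\State \Return ``none''
\EndIf
\end{algorithmic}
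\end{algorithm}

\paragraph{Description of Algorithm~\ref{alg:fm}.}
A transition of $\mathcal A$ from a state $q$ consists of a non-empty set
$J\subseteq V$ of directions and a state $q_u$ for each $u\in J$. By storing
labels in states, and allowing several initial states, we may assume that each
state determines the label of the node it reads.

Let $\sigma$ be a finite-memory strategy. We define an arena $H_\sigma$. Its
positions are the triples $(v,\kappa,q)$ of a vertex, a memory state of $\sigma$,
and a state of $\mathcal A$ whose label extends that of~$v$. The priority and the
marks of a position are those of~$q$. Its moves are the transitions
$(J,(q_u)_{u\in J})$ from $q$ in which the label of each $q_u$ extends that of
$u$, and which fall under one of these cases:
\begin{itemize}
\item $v\in V_\Diamond$ and $J=E(v)$. The move is rigid, with the distribution
  of~$v$.
\item $v\in V_1$ and $J$ is the support of the distribution chosen by $\sigma$.
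  The move is rigid, with that distribution.
\item $v\in V_2$ and $J\subseteq E(v)$. The move is free. If Player~2 must be
  deterministic, we require $|J|=1$.
\end{itemize}
The successors of the move are the positions $(u,\kappa_u,q_u)$ for $u\in J$,
where $\kappa_u$ is the updated memory state. A position is \emph{initial} if it
consists of the initial vertex, the corresponding memory state, and an initial
state of~$\mathcal A$.

A \emph{support tree} labels each history ending in some $v\in V_1$ by a
non-empty subset of $E(v)$, which is a singleton if Player~1 must be
deterministic. The rules of $\Gamma(H_\sigma)$ do not mention probabilities, and
they depend on $\kappa$ only through the support chosen by~$\sigma$. So the game
can be played on any support tree by an alternating parity automaton $\mathcal B$.

A state of $\mathcal B$ stores $v$, $q$, the mode, the largest priority since the
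last reset, and the priority of the last round. At a history $h$, the automaton
reads the label of~$h$. It branches universally over the choices of Prover and
then existentially over those of Refuter, and it moves to the corresponding child
of~$h$. All priorities are increased by one, so that the accepting plays are those
won by Refuter. At the root, $\mathcal B$ branches universally over the initial
positions. It also checks that the input is a support tree.

\paragraph{Proof of correctness of Algorithm~\ref{alg:fm}.}

\begin{lemma}\label{lem:correct}
A finite-memory strategy $\sigma$ is winning for $\Phi$ if and only if
$\mathcal B$ accepts its support tree.
\end{lemma}

\begin{proof}
The strategy $\sigma$ is not winning if and only if some $T(\sigma,\tau)$
satisfies $\neg\Phi$. By Lemma~\ref{lem:flat}, this means that there are a
strategy $\tau$, a tame extension of $T(\sigma,\tau)$, and an accepting run of
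$\mathcal A$ on that extension. These data form a solution of $H_\sigma$ from an
initial position. Conversely, every such solution provides them, with $\tau$
given by the probabilities at the free moves.

The arena $H_\sigma$ is finite. By Lemmas~\ref{lem:complete} and~\ref{lem:sound},
a solution exists if and only if Prover wins $\Gamma(H_\sigma)$ from an initial
position. The acceptance game of $\mathcal B$ on the support tree of $\sigma$ is
this game with memory states unfolded into histories, so it has the same winner.
By determinacy, $\mathcal B$ accepts if and only if Prover wins from no initial
position.
\end{proof}

If a finite-memory winning strategy exists, then $\mathcal B$ is non-empty, so by
(A2) it accepts a regular tree. Conversely, every regular support tree belongs to
the finite-memory strategy that plays uniformly on its supports. If the tree is
accepted, that strategy is winning. Hence Algorithm~\ref{alg:fm} is correct.

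\paragraph{Memory requirement and complexity.}
The formula $(\neg\Phi)^\flat$ has polynomial size. So $\mathcal A$ and
$\mathcal B$ have doubly exponential size. By (A2), the running time and the
memory of the returned strategy are at most triply exponential.

For the lower bound, take a game without probabilistic vertices and a CTL$^*$
formula. Only supports matter, so each player chooses a non-empty set of
successors at each of their histories. This is the control problem for reactive
environments, which is 3EXPTIME-complete~\cite{KMTV00}. Here the winning support
trees form a regular tree language, so by (A2) finite memory suffices whenever
Player~1 wins.

\begin{theorem}\label{thm:fm}
Finite-memory synthesis in stochastic games is 3EXPTIME-complete for the full
logic. If a finite-memory winning strategy exists, then one with at most triply
exponential memory can be computed. The answer does not depend on the values of
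the positive transition probabilities. The upper bounds also hold if either
player, or both, must be deterministic.
\end{theorem}

\begin{corollary}\label{cor:mdp}
Synthesis in MDPs, with no restriction on memory, is 2EXPTIME-complete for the
full logic.
\end{corollary}

\begin{proof}
Give the vertices of the controller to Player~2, and build the arena from
$\Phi^\flat$ in place of $(\neg\Phi)^\flat$. As in Lemma~\ref{lem:correct}, the
controller can satisfy $\Phi$ if and only if Prover wins the reset game from an
initial position. This parity game has doubly exponential size and exponentially
many priorities, so it is solved in doubly exponential time. Hardness holds
already for $\NZ\psi$ with $\psi$ in LTL~\cite{CY95}.
\end{proof}

\section{Discussion}\label{sec:disc}

No algorithm handles all nested combinations of sure and almost-sure objectives
in stochastic games. One algorithm does handle them all for controllers with
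finite memory, at no greater worst-case cost than for CTL$^*$.

\paragraph{Novelty.}
Lemma~\ref{lem:coin} is a variant of a known result, and the masked coin comes
from~\cite{BFF21}, where the semantics of tree automata keeps the run hidden. The
new step in Theorem~\ref{thm:undec} is to hide the run in a game of perfect
information. Each hidden state is stored at the end of its own path of small
probability, where a nested quantifier can still read it.

The plan of Section~\ref{sec:fm}, a local game followed by an alternating tree
automaton, is that of~\cite{CDNV14}. The reset game draws on~\cite{BGK17}, and
its numeric modes resemble the reduction of stochastic parity games
in~\cite{CJH03}. The new parts are the polynomial translation of
Lemma~\ref{lem:flat} and a local game that accounts for an opponent with infinite
memory and vanishing probabilities.

\paragraph{Randomized strategies.}
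Randomization does not affect decidability in stochastic games. It does in games
without probabilistic vertices. There, two deterministic strategies produce a
single play, so synthesis reduces to solving an LTL game. Allowing Player~1 to
randomize makes the problem undecidable, by Theorem~\ref{thm:undec}.

\paragraph{Future work.}
Our lower bound uses depth two. We have not treated unrestricted synthesis in
games for Boolean combinations of depth one that use both quantifiers. Our
algorithm handles fixed windows through a translation to LTL that is exponential
in the window length, and it does not cover bounded windows. It would be useful
to find fragments with several window constraints that retain the polynomial
bounds of~\cite{GG26}.

\end{document}
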